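\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}
\title{Failure of the one-bound-state Lieb--Thirring constant\\
for higher powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Laplacian on the line, and for small exponents in the plane, there is a
range of eigenvalue moments in which the best Lieb--Thirring constant equals the
best constant for a single bound state. We show that this range disappears as
soon as $-\Delta$ is replaced by $(-\Delta)^s$ with $s>1$. In dimensions one and
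two, for every $s>1$ and every non-endpoint exponent, two bound states give a
strictly larger constant than one. The same holds in all dimensions when
$2k-1<s\le 2k$ for an integer $k\ge1$. The proof shows that the one-particle
optimizer changes sign, and inserts a small copy of the optimal potential at a
point where the two bound states decouple. As consequences, the analogue of the
Lieb--Thirring conjecture fails for $s$ slightly larger than one, and the
rank-two inequality has an optimizer, whose eigenfunctions solve a nonlinear
system under orthonormality conditions.
\end{abstract}

\noindent{\bf MSC}: 35P15; 35J30; 35R11; 81Q10

\noindent{\bf Keywords}: Lieb--Thirring inequality; higher order fractional
Laplacian; one bound state; orthonormal system; strict binding

\section{Introduction}

Non-interacting fermions with kinetic energy $|\xi|^{2s}$ in a potential well
$W\ge0$ are described by the operator
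\[
(-\Delta)^s-W\quad\text{in }L^2(\R^d).
\]
We write $-E_1(W)\le -E_2(W)\le\cdots$ for its negative eigenvalues, counted with
multiplicity, and put $E_j(W)=0$ if there are fewer than $j$ of them. Throughout
the paper
\begin{equation}\label{range}
\gamma>\max\Big\{0,1-\frac d{2s}\Big\},\qquad
r:=\gamma+\frac d{2s},\qquad p:=\frac r{r-1}.
\end{equation}
Then $r>\max\{1,\frac d{2s}\}$, the exponent $2p$ is subcritical for the Sobolev
embedding of $H^s(\R^d)$, and the operator is defined by its quadratic form on
$H^s(\R^d)$ for every $W\in L^r(\R^d)$. The finite rank Lieb--Thirring constants
and the full constant are
\begin{equation}\label{LN}
L^{(N)}_{\gamma,d,s}:=\sup_{0\le W\in L^r,\ W\ne0}
\frac{\sum_{j=1}^NE_j(W)^\gamma}{\int_{\R^d}W^r\,dx},
\qquad L_{\gamma,d,s}:=\sup_N L^{(N)}_{\gamma,d,s}.
\end{equation}
The full constant is at least the one-bound-state constant
$L^{(1)}_{\gamma,d,s}$, and at least the semiclassical constant
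$L^{\rm sc}_{\gamma,d,s}:=(2\pi)^{-d}\int_{\R^d}(1-|\xi|^{2s})_+^\gamma\,d\xi$.
For $s=1$, Lieb and Thirring \cite{LT} conjectured that
\begin{equation}\label{conj}
L_{\gamma,d,s}=\max\big\{L^{(1)}_{\gamma,d,s},\,L^{\rm sc}_{\gamma,d,s}\big\}.
\end{equation}

Much is now known when $s=1$. The semiclassical constant is optimal for
$\gamma\ge\frac32$, see \cite{LT,AL,LW}. On the line, the one-bound-state
constant is optimal for $\gamma=\frac12$ by Hundertmark, Lieb and Thomas
\cite{HLT}, for $\gamma=1$ by Read and Schulz \cite{RS}, and for all
$\frac12<\gamma<\frac32$ by \cite{OAI}. Very recently, Frank and Ivanisvili
\cite{FI} proved that it is also optimal in the plane for small $\gamma>0$. In
the opposite direction, Frank, Gontier and Lewin \cite{FGL1} proved that
\begin{equation}\label{fgl}
L^{(2)}_{\gamma,d,1}>L^{(1)}_{\gamma,d,1}\qquad
\text{if }\gamma>0\text{ and }\gamma+\frac d2>2,
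\end{equation}
and in \cite{FGL2} they treated every finite rank. Following Gontier, Lewin and
Nazar \cite{GLN}, they place two copies of an optimizer far apart. The condition
in \eqref{fgl} ensures that the gain from the overlap of the tails exceeds the
cost of making the bound states orthogonal. Finite rank optimizers and strict
binding for the fractional Laplacian are studied by Chen and Yang \cite{CY}.

For $s>1$, Lieb--Thirring inequalities were investigated by Netrusov and Weidl
\cite{NW} and by F\"orster and \"Ostensson \cite{FO}, with emphasis on the
endpoint $\gamma=1-\frac d{2s}$. In view of \cite{RS,OAI,FI}, it is natural to ask
whether these operators also have a range of exponents in which one bound state
is optimal. Our main result answers this question in the negative in dimensions
one and two, and for a large set of orders in every dimension.

\begin{theorem}\label{th1}
Let $d\ge1$ and $s>1$, and let $\gamma$ satisfy \eqref{range}. Assume one of the
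following conditions:
\begin{itemize}
\item[\rm(i)] $2k-1<s\le2k$ for some integer $k\ge1$;
\item[\rm(ii)] $s\ge1+\frac d2$;
\item[\rm(iii)] $\gamma+\frac d{2s}>3$.
\end{itemize}
Then
\begin{equation}\label{main}
L_{\gamma,d,s}\ge L^{(2)}_{\gamma,d,s}>L^{(1)}_{\gamma,d,s}.
\end{equation}
In particular, \eqref{main} holds for every $s>1$ if $d\in\{1,2\}$, and for
every $d$ if $1<s\le2$.
\end{theorem}

The principal case is (i), which imposes no condition on $\gamma$ beyond
\eqref{range}. As in \cite{FGL1}, we combine two copies of the optimal potential.
Our copies, however, have very different sizes, and the small one is placed
inside the large one. Inserting a small copy of an extremal object is a familiar
device in the optimization of conformal eigenvalues \cite{CE}. Here the coupling
between the two bound states is, to leading order, proportional to the value of
the large bound state at the point of insertion. If that state changes sign, the
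point can be chosen so that the coupling costs nothing. We prove that under (i)
it always changes sign. For non-integer $s$ this comes from the sign of the
kernel of $(-\Delta)^s$, which was used by Abatangelo, Jarohs and Salda\~na
\cite{AJS} to disprove maximum principles. Sign changes of radial solutions of
fourth order equations are discussed in \cite{BCDN}; we need no symmetry.
Case (ii) reflects the known presence of several virtual bound states
\cite{NW,W}, and we include its short proof.

\begin{remark}
\begin{itemize}
\item[\rm(a)] The assumption $s>1$ cannot be relaxed to $s\ge1$, by
\cite{OAI} for $d=1$ and by \cite{FI} for $d=2$.
\item[\rm(b)] Theorem \ref{th1} leaves open the parameters with $d\ge3$,
$2k<s\le2k+1$ for some $k\ge1$, $s<1+\frac d2$ and $\gamma+\frac d{2s}\le3$. For
these, Proposition \ref{prop-crit} shows that \eqref{main} can fail only if every
one-particle optimizer has constant sign. We do not treat the endpoint exponents,
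nor the question whether $L_{\gamma,d,s}>L^{(N)}_{\gamma,d,s}$ for $N\ge2$.
\end{itemize}
\end{remark}

It follows that, in the one-bound-state regime, \eqref{conj} is destroyed by an
arbitrarily small increase of the order.

\begin{corollary}\label{cor1}
Let $\gamma>\max\{0,1-\frac d2\}$ and assume that
$L^{(1)}_{\gamma,d,1}>L^{\rm sc}_{\gamma,d,1}$. Then there is $s_0>1$ such that
\[
L_{\gamma,d,s}>\max\big\{L^{(1)}_{\gamma,d,s},\,L^{\rm sc}_{\gamma,d,s}\big\}
\qquad\text{for all }1<s<s_0.
\]
This applies in particular to $d=1$ and every $\frac12<\gamma<\frac32$.
\end{corollary}

We next state the dual version for $\gamma=1$. Let $K^{(N)}_{d,s}$ be the largest
constant such that
\begin{equation}\label{kin}
\sum_{j=1}^n\|(-\Delta)^{\frac s2}u_j\|_2^2\ge
K^{(N)}_{d,s}\int_{\R^d}\Big(\sum_{j=1}^n|u_j|^2\Big)^{1+\frac{2s}d}dx
\end{equation}
for all $n\le N$ and all $u_1,\dots,u_n\in H^s(\R^d)$ that are orthonormal in
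$L^2$. Thus $K^{(1)}_{d,s}$ is the sharp Gagliardo--Nirenberg constant.

\begin{corollary}\label{cor2}
If the assumptions of Theorem \ref{th1} hold with $\gamma=1$, then
$K^{(2)}_{d,s}<K^{(1)}_{d,s}$.
\end{corollary}

Finally, as in the case $s=1$ \cite{FGL2}, the strict inequality restores
compactness.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, the supremum
$L^{(2)}_{\gamma,d,s}$ is attained. Every optimizer $W$ has $E_2(W)>0$. If
$u_1,u_2$ are real orthonormal eigenfunctions for $-E_1(W),-E_2(W)$, then
\begin{equation}\label{system}
\Big[(-\Delta)^s-\big(n_1u_1^2+n_2u_2^2\big)^{p-1}\Big]u_j=-E_j(W)\,u_j,
\qquad n_j=\frac{\gamma E_j(W)^{\gamma-1}}{rL^{(2)}_{\gamma,d,s}},\quad j=1,2.
\end{equation}
\end{theorem}

\textbf{Structure of the paper.}
Section \ref{sec2} introduces the one-particle optimizer and shows that it
changes sign under condition (i). In Section \ref{sec3} we construct potentials
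with two bound states and prove Theorem \ref{th1} and Corollary \ref{cor1}.
Section \ref{sec4} contains the proofs of Theorem \ref{th2} and Corollary
\ref{cor2}. The existence, continuity and integrability of the one-particle
optimizer are verified in the Appendix.

From now on $T:=(-\Delta)^s$, functions are real-valued, and we drop the indices
$\gamma,d,s$ when they are fixed. We use the notation $\langle f,Tg\rangle$ for
$\int (T^{1/2}f)(T^{1/2}g)\,dx$, and $C_0(\R^d)$ for the continuous functions
that tend to zero at infinity.

\section{The one-particle optimizer and its change of sign}\label{sec2}

Consider the minimization problem
\begin{equation}\label{S}
S:=\inf_{0\ne f\in H^s(\R^d)}\frac{\langle f,(T+1)f\rangle}{\|f\|_{2p}^2}>0.
\end{equation}
By Theorem \ref{thA} in the Appendix, it has a minimizer $Q$, normalized so that
\begin{equation}\label{Q}
(T+1)Q=VQ,\qquad V:=|Q|^{2p-2},
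\end{equation}
and every such minimizer satisfies
\begin{equation}\label{Qprop}
Q\in L^1(\R^d)\cap C_0(\R^d),\qquad \int_{\R^d}Q\,dx=\int_{\R^d}VQ\,dx .
\end{equation}
We call $Q$ a one-particle optimizer, and we fix one for the rest of the paper.
Testing \eqref{Q} with $Q$ gives $\|Q\|_{2p}^{2p-2}=S$, that is,
$\int V^r\,dx=S^r$.

\begin{lemma}\label{lem-one}
We have $L^{(1)}=S^{-r}$ and $E_1(V)=1$.
\end{lemma}

\begin{proof}
Replacing $W$ by $\lambda^{2s}W(\lambda\,\cdot)$ multiplies both $E_j(W)^\gamma$
and $\int W^r\,dx$ by $\lambda^{2s\gamma}$. To bound $L^{(1)}$ from above we may
therefore assume that $E_1(W)=1$. If $f$ is a corresponding eigenfunction, then
\[
S\|f\|_{2p}^2\le\langle f,(T+1)f\rangle=\int_{\R^d}Wf^2\,dx
\le\|W\|_r\|f\|_{2p}^2 .
\]
Hence $L^{(1)}\le S^{-r}$. Since $E_1(V)\ge1$ by \eqref{Q} and
$\int V^r\,dx=S^r$, both assertions follow.
\end{proof}

\begin{proposition}\label{prop-sign}
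If $2k-1<s\le2k$ for an integer $k\ge1$, then $Q$ takes both positive and
negative values.
\end{proposition}

\begin{proof}
It suffices to find a bounded function $F>0$ on $\R^d$ with $\int FQ\,dx=0$.
Choose $\eta\in C_c^\infty(\R^d)$ with $0\le\eta\le1$, $\eta(x)=1$ for $|x|\le1$
and $\eta(x)<1$ for $|x|>1$. Since $V\in C_0(\R^d)$, we may take $R$ so large
that
\begin{equation}\label{Vsmall}
V(x)\le\tfrac12\qquad\text{for }|x|\ge R .
\end{equation}

{\em Case (A): $2k-1<s<2k$.} Test \eqref{Q} with $\eta(\cdot/R)$ and subtract the
result from the identity $\int(1-V)Q\,dx=0$ in \eqref{Qprop}. This gives
$\int FQ\,dx=0$ for
\begin{equation}\label{F}
F(x):=-R^{-2s}(T\eta)(x/R)+\big(1-V(x)\big)\big(1-\eta(x/R)\big).
\end{equation}
The function $T\eta$ is bounded and continuous. For $|x|<1$ we have
\begin{equation}\label{kernel}
-(T\eta)(x)=\frac{4^s\,\Gamma(\frac d2+s)}{\pi^{d/2}\,\Gamma(-s)}
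\int_{\R^d}\frac{1-\eta(y)}{|x-y|^{d+2s}}\,dy .
\end{equation}
Indeed, for $0<s<1$ this is the usual singular integral formula for
$(-\Delta)^s$. Both sides are holomorphic in $s$ on $\{{\rm Re}\,s>0\}$: the left
side because $\widehat\eta$ is a Schwartz function, and the right side because
$1-\eta$ is bounded and vanishes near $x$. So \eqref{kernel} holds for all $s>0$.

For $2k-1<s<2k$ we have $\Gamma(-s)>0$. Since $|x-y|\le1+|y|$ in \eqref{kernel},
the function $-T\eta$ has a positive lower bound on the open unit ball. By
continuity there is $\delta>0$ such that $-T\eta>0$ on $\{|x|\le1+\delta\}$.
There is also $c_0>0$ such that $1-\eta\ge c_0$ on $\{|x|\ge1+\delta\}$. By
\eqref{Vsmall}, the second term in \eqref{F} is nonnegative everywhere. Thus
$F(x)>0$ for $|x|\le(1+\delta)R$. For $|x|\ge(1+\delta)R$,
\[
F(x)\ge\frac{c_0}2-R^{-2s}\|T\eta\|_\infty ,
\]
which is positive if $R$ is large.

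{\em Case (B): $s=2k$.} Now $T=\Delta^{2k}$ is a differential operator. Choose
$\mu>0$ with $\mu^{4k}\ge\|V\|_\infty$, and $\psi\in C_c^\infty(\R)$ with
$\psi(t)=\mu t$ for $|t|\le1$. Put
\[
\phi(x):=\exp\big(R\,\psi(x_1/R)\big),\qquad F:=(T+1-V)\phi .
\]
For fixed $R$, the function $\phi$ and all its derivatives are bounded. We test
\eqref{Q} with $\phi\,\eta(\cdot/n)$ and let $n\to\infty$. Since $Q\in L^1$, this
gives $\int FQ\,dx=0$. By the chain rule,
\[
T\phi=\partial_1^{4k}\phi=\big(\psi'(x_1/R)^{4k}+O(R^{-1})\big)\phi,
\]
uniformly in $x$. If $|x_1|\le R$, then $\psi'(x_1/R)^{4k}=\mu^{4k}\ge V(x)$. If
$|x_1|>R$, then $V(x)\le\frac12$. In both cases
$F\ge(\frac12-CR^{-1})\phi$ with $C$ independent of $R$ and $x$, so $F>0$ for
large $R$.
\end{proof}

\section{Potentials with two bound states}\label{sec3}

In this section we prove Theorem \ref{th1}. For $\lambda>1$ and $a\in\R^d$ we
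define a small copy of the pair $(Q,V)$, and a trial potential, by
\[
u(x):=Q\big(\lambda(x-a)\big),\qquad
U(x):=\lambda^{2s}V\big(\lambda(x-a)\big),\qquad
W:=\max\{U,V\}.
\]
By \eqref{Q},
\begin{equation}\label{small}
(T+\lambda^{2s})u=Uu .
\end{equation}
In the variable $y=\lambda(x-a)$ we have $W-V=\lambda^{2s}w_{\lambda,a}(y)$,
where
\[
w_{\lambda,a}(y):=\big(V(y)-\lambda^{-2s}V(a+y/\lambda)\big)_+\le V(y).
\]
We set
\begin{align*}
A_\lambda(a)&:=\int_{\R^d}w_{\lambda,a}(y)\,Q(a+y/\lambda)^2\,dy,\\
B_\lambda(a)&:=\int_{\R^d}w_{\lambda,a}(y)\,Q(y)\,Q(a+y/\lambda)\,dy,\\
C_\lambda&:=(1-\lambda^{-2s})\|Q\|_2^2>0 .
\end{align*}

\begin{lemma}\label{lem-glue}
If $B_\lambda(a)^2<A_\lambda(a)\,C_\lambda$ for some $\lambda>1$ and
$a\in\R^d$, then $L^{(2)}>L^{(1)}$.
\end{lemma}

\begin{proof}
Let $\mathfrak q(f,g):=\langle f,(T+1-W)g\rangle$. From \eqref{Q} we obtain
\begin{align*}
\mathfrak q(Q,Q)&=-\int_{\R^d}(W-V)Q^2\,dx=-\lambda^{2s-d}A_\lambda(a),\\
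\mathfrak q(Q,u)&=-\int_{\R^d}(W-V)Qu\,dx=-\lambda^{2s-d}B_\lambda(a),
\end{align*}
and from \eqref{small},
\[
\mathfrak q(u,u)=(1-\lambda^{2s})\|u\|_2^2-\int_{\R^d}(W-U)u^2\,dx
\le-\lambda^{2s-d}C_\lambda .
\]
The hypothesis therefore gives $\mathfrak q(f,f)<0$ for $f=c_1Q+c_2u$ and all
$(c_1,c_2)\ne(0,0)$. In particular $Q$ and $u$ are linearly independent, and the
min-max principle yields $E_2(W)>1$. Since $W\ge U$, we also have
$E_1(W)\ge E_1(U)=\lambda^{2s}$. Finally,
\[
\int_{\R^d}W^r\,dx\le\int_{\R^d}U^r\,dx+\int_{\R^d}V^r\,dx
=(\lambda^{2s\gamma}+1)S^r .
\]
Consequently, by Lemma \ref{lem-one},
\[
L^{(2)}\ge\frac{E_1(W)^\gamma+E_2(W)^\gamma}{\int W^r\,dx}
>\frac{\lambda^{2s\gamma}+1}{(\lambda^{2s\gamma}+1)S^r}=L^{(1)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-crit}
We have $L^{(2)}>L^{(1)}$ in each of the following two cases:
\begin{itemize}
\item[\rm(a)] $\big(\int Q\,dx\big)^2<\int Q^2\,dx\,\int V\,dx$, where
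$\int V\,dx=\infty$ is allowed;
\item[\rm(b)] $Q$ takes both positive and negative values.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $a$ and let $\lambda\to\infty$. Then $w_{\lambda,a}(y)\to V(y)$ and
$Q(a+y/\lambda)\to Q(a)$ for every $y$. The integrand of $B_\lambda(a)$ is
bounded in absolute value by $\|Q\|_\infty V|Q|\in L^1$. Dominated convergence,
\eqref{Qprop} and Fatou's lemma give
\begin{equation}\label{limits}
\lim_{\lambda\to\infty}B_\lambda(a)=Q(a)\int_{\R^d}Q\,dx,\qquad
\liminf_{\lambda\to\infty}A_\lambda(a)\ge\int_{\R^d}Q(a)^2\,V(y)\,dy .
\end{equation}

\textbf{(a).} Choose $a$ with $Q(a)\ne0$. Since $C_\lambda\to\|Q\|_2^2$, it
follows from \eqref{limits} that Lemma \ref{lem-glue} applies for large
$\lambda$.

\textbf{(b).} By (a) we may assume that $\int Q\,dx\ne0$. Then \eqref{limits}
provides $\lambda>1$ and points $a_\pm$ with
$B_\lambda(a_+)>0>B_\lambda(a_-)$. We fix this $\lambda$. The function
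$B_\lambda$ is continuous, by dominated convergence. Let $a_0$ be its first zero
on the segment from $a_+$ to $a_-$. If $A_\lambda(a_0)>0$, then Lemma
\ref{lem-glue} applies at $a_0$.

Suppose that $A_\lambda(a_0)=0$. Let $\chi$ be the indicator function of
$\{Q\ne0\}$ and put
\[
D(a):=\int_{\R^d}w_{\lambda,a}(y)\,Q(y)^2\,\chi(a+y/\lambda)\,dy .
\]
The Cauchy--Schwarz inequality gives $B_\lambda^2\le A_\lambda D$, and
$A_\lambda(a_0)=0$ implies $D(a_0)=0$. Moreover $D$ is continuous, because
$a\mapsto w_{\lambda,a}$ is continuous in $L^\infty$, translations of $\chi$ are
continuous in $L^1_{\rm loc}$, and $Q^2\in L^1\cap L^\infty$. Take $a$ on the
segment, strictly between $a_+$ and $a_0$, and so close to $a_0$ that
$D(a)<C_\lambda$. Then $B_\lambda(a)>0$, hence $A_\lambda(a)>0$, and
\[
B_\lambda(a)^2\le A_\lambda(a)D(a)<A_\lambda(a)\,C_\lambda .
\]
So Lemma \ref{lem-glue} applies at $a$.
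\end{proof}

\noindent\textit{Proof of Theorem \ref{th1}.}
\textbf{(i).} This follows from Proposition \ref{prop-sign} and Proposition
\ref{prop-crit}(b).

\textbf{(ii).} By Lemma \ref{lem-one} it suffices to show that $E_2(V)>0$. Fix
$R_0$ such that $V\not\equiv0$ on the ball $\{|x|<R_0\}$. There is $\kappa>0$
such that
\[
\int_{|x|<R_0}V(x)(c_0+c_1x_1)^2\,dx\ge\kappa(c_0^2+c_1^2)
\qquad\text{for all }c_0,c_1\in\R .
\]
With $\eta$ as in Section \ref{sec2}, let $f_{j,R}(x):=x_1^j\,\eta(x/R)$ for
$j=0,1$. Then
\[
T^{\frac12}f_{j,R}=R^{\,j+\frac d2-s}\cdot
R^{-\frac d2}\big(T^{\frac12}f_{j,1}\big)(\cdot/R).
\]
Since $j+\frac d2-s\le0$, this tends to zero weakly in $L^2$ as $R\to\infty$. By
Mazur's lemma there is a finite convex combination $f_j$ of the functions
$f_{j,R}$, $R\ge R_0$, with $\|T^{1/2}f_j\|_2^2\le\kappa/4$. On $\{|x|<R_0\}$ we
have $f_j=x_1^j$. Hence $f=c_0f_0+c_1f_1$ satisfies
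\[
\langle f,(T-V)f\rangle\le-\frac\kappa2(c_0^2+c_1^2),
\]
and the min-max principle gives $E_2(V)>0$.

\textbf{(iii).} Here $\sigma:=2p-2=\frac2{r-1}$ lies in $(0,1)$, and
$V=|Q|^\sigma$. We verify condition (a) of Proposition \ref{prop-crit}, and we
may assume that $\int V\,dx<\infty$. With $\theta:=\frac1{2-\sigma}\in(0,1)$,
H\"older's inequality gives
\[
\int|Q|<\Big(\int|Q|^\sigma\Big)^{\theta}\Big(\int Q^2\Big)^{1-\theta},
\qquad
\int|Q|^{1+\sigma}<\Big(\int|Q|^\sigma\Big)^{1-\theta}\Big(\int Q^2\Big)^{\theta}.
\]
The inequalities are strict because $|Q|$, a nonzero element of $C_0(\R^d)$, is
not almost everywhere constant on $\{Q\ne0\}$. Using \eqref{Qprop}, we conclude
that
\[
\Big(\int Q\Big)^2=\int Q\int VQ\le\int|Q|\int|Q|^{1+\sigma}<\int V\int Q^2 .
\]
This completes the proof.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor1}.}
By density there are $W,f\in C_c^\infty(\R^d)$, with $W\ge0$ and $\|f\|_2=1$,
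such that
\[
\Big(\int_{\R^d}Wf^2\,dx-\|(-\Delta)^{\frac s2}f\|_2^2\Big)_+^\gamma
>L^{\rm sc}_{\gamma,d,s}\int_{\R^d}W^{\gamma+\frac d{2s}}\,dx
\]
for $s=1$. Both sides are continuous in $s$. Hence there is $s_0\in(1,2]$ such
that \eqref{range} and $L^{(1)}_{\gamma,d,s}>L^{\rm sc}_{\gamma,d,s}$ hold for
$1<s<s_0$, and Theorem \ref{th1}(i) gives the claim. On the line one has
\cite{LT}
\[
\frac{L^{(1)}_{\gamma,1,1}}{L^{\rm sc}_{\gamma,1,1}}
=2\Big(\frac{2\gamma-1}{2\gamma+1}\Big)^{\gamma-\frac12},
\]
which exceeds $1$ for $\frac12<\gamma<\frac32$.\qed

\section{Existence of rank-two optimizers and the dual inequality}\label{sec4}

\noindent\textit{Proof of Theorem \ref{th2}.}
\textbf{I. Existence.} Let $W_n\ge0$ be a maximizing sequence for $L^{(2)}$,
scaled so that $\int W_n^r\,dx=1$. Since $E_1(W_n)^\gamma\le L^{(1)}$, we may
assume that $E_j(W_n)\to e_j$ for $j=1,2$. By Theorem \ref{th1},
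\begin{equation}\label{ej}
e_1^\gamma+e_2^\gamma=L^{(2)}>L^{(1)},\qquad e_1\ge e_2>0 .
\end{equation}
Let $u_{1,n},u_{2,n}$ be orthonormal eigenfunctions for $-E_1(W_n)$ and
$-E_2(W_n)$. By the H\"older and Gagliardo--Nirenberg inequalities,
\[
\|T^{\frac12}u_{j,n}\|_2^2+E_j(W_n)=\int_{\R^d}W_nu_{j,n}^2\,dx
\le\|u_{j,n}\|_{2p}^2\le C\|T^{\frac12}u_{j,n}\|_2^{\frac d{sr}} .
\]
As $\frac d{sr}<2$, both sequences are bounded in $H^s$, and they are bounded
away from zero in $L^{2p}$. By Lemma \ref{lem-van}, after translating and passing
to a subsequence,
\[
u_{1,n}\rightharpoonup v_1\ne0,\quad u_{2,n}\rightharpoonup v_2
\quad\text{in }H^s,\qquad W_n\rightharpoonup W\ge0\quad\text{in }L^r .
\]
The eigenfunctions converge strongly in $L^p_{\rm loc}$. We may therefore pass to
the limit in the eigenvalue equations, and obtain $(T-W)v_j=-e_jv_j$. In
particular,
\begin{equation}\label{first}
e_1^\gamma\le L^{(1)}\int_{\R^d}W^r\,dx .
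\end{equation}

We claim that $v_1$ and $v_2$ are linearly independent. Otherwise $v_2=cv_1$,
where $c=0$ or $e_1=e_2$. Then $f_n:=(1+c^2)^{-1/2}(u_{2,n}-cu_{1,n})$ satisfies
\[
\|f_n\|_2=1,\qquad f_n\rightharpoonup0\ \text{ in }H^s,\qquad
\|(T-W_n+e_2)f_n\|_2\to0 .
\]
As above, $\|f_n\|_{2p}^2\ge e_2+o(1)$. By Lemma \ref{lem-van} there are points
$y_n$ such that, along a subsequence, $f_n(\cdot+y_n)\rightharpoonup f\ne0$ and
$W_n(\cdot+y_n)\rightharpoonup\widetilde W$. Since $f_n\rightharpoonup0$, we have
$|y_n|\to\infty$. In the limit $(T-\widetilde W)f=-e_2f$, so that
$e_2^\gamma\le L^{(1)}\int\widetilde W^r\,dx$. Weak lower semicontinuity on the
eventually disjoint balls $\{|x|<R\}$ and $\{|x-y_n|<R\}$, followed by
$R\to\infty$, gives $\int W^r\,dx+\int\widetilde W^r\,dx\le1$. Together with
\eqref{first} this yields $e_1^\gamma+e_2^\gamma\le L^{(1)}$, which contradicts
\eqref{ej}.

The claim implies $E_j(W)\ge e_j$ for $j=1,2$. Since $\int W^r\,dx\le1$, the
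potential $W$ is an optimizer.

\textbf{II. The equation.} Let $W$ be any optimizer. Then $E_2(W)>0$, because
$L^{(2)}>L^{(1)}$. For $h\in C_c^\infty(\R^d)$ consider the $2\times2$ matrix
\[
M(t)_{ij}:=-\langle u_i,(T-W-th)u_j\rangle
=E_j(W)\delta_{ij}+t\int_{\R^d}hu_iu_j\,dx ,
\]
which is positive definite for small $|t|$. By the min-max principle and
\eqref{LN},
\[
{\rm Tr}\,M(t)^\gamma\le\sum_{j=1}^2E_j\big((W+th)_+\big)^\gamma
\le L^{(2)}\int_{\R^d}(W+th)_+^r\,dx ,
\]
with equality at $t=0$. The two outer terms are differentiable at $t=0$, so their
derivatives agree there. Since $h$ is arbitrary,
\[
\gamma\sum_{j=1}^2E_j(W)^{\gamma-1}u_j^2=rL^{(2)}W^{r-1}.
\]
As $(r-1)(p-1)=1$, this means $W=(n_1u_1^2+n_2u_2^2)^{p-1}$, and \eqref{system}
follows.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor2}.}
For $\gamma=1$ we have $p=1+\frac{2s}d$. We use the elementary inequality
\begin{equation}\label{young}
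W\rho-K\rho^p\le\frac1r(pK)^{1-r}W^r\qquad(W,\rho\ge0,\ K>0),
\end{equation}
which is an equality if $W=pK\rho^{p-1}$. Note that
$K^{(2)}\ge2^{1-p}K^{(1)}>0$ by convexity. Given $W$, let $\rho$ be the sum of
the squares of the normalized eigenfunctions for the lowest negative eigenvalues,
at most two in number. By \eqref{kin},
$E_1(W)+E_2(W)\le\int(W\rho-K^{(2)}\rho^p)\,dx$. Hence \eqref{young} gives
\[
L^{(2)}\le\frac1r\big(pK^{(2)}\big)^{1-r}.
\]
Conversely, let $f\in H^s$ with $\|f\|_2=1$, put
$K:=\langle f,Tf\rangle/\|f\|_{2p}^{2p}$, and take $W=pK|f|^{2p-2}$. Then
\[
E_1(W)\ge\int_{\R^d}\big(Wf^2-K|f|^{2p}\big)dx
=\frac1r(pK)^{1-r}\int_{\R^d}W^r\,dx .
\]
The same computation applies to complex $f$, with $|f|^2$ in place of $f^2$.
Letting $K$ approach $K^{(1)}$, we get
$L^{(1)}\ge\frac1r(pK^{(1)})^{1-r}$. Since $r>1$, Theorem \ref{th1} implies
$K^{(2)}<K^{(1)}$.\qed

\section{Appendix}

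We collect here the standard facts about problem \eqref{S} that were used above.
As before, $s>1$ and \eqref{range} holds.

\begin{lemma}\label{lem-van}
Let $\{f_n\}$ be bounded in $H^s(\R^d)$ with $\liminf_n\|f_n\|_{2p}>0$. Then
there are $y_n\in\R^d$ such that a subsequence of $f_n(\cdot+y_n)$ converges
weakly in $H^s$ to a nonzero limit.
\end{lemma}

\begin{proof}
Otherwise $\sup_y\int_{|x-y|<1}f_n^2\,dx\to0$, by Rellich's theorem. The sequence
is bounded in $H^1$, so the vanishing lemma \cite[Lemma I.1]{Li} gives
$f_n\to0$ in $L^t$ for $t>2$ close to $2$. Since $2p$ is subcritical, $\{f_n\}$
is bounded in $L^{t'}$ for some $t'>2p$. By interpolation $f_n\to0$ in $L^{2p}$,
a contradiction.
\end{proof}

\begin{lemma}\label{lem-G}
The operator $(T+1)^{-1}$ is convolution with a function $G$ that belongs to
$L^t(\R^d)$ for all $1\le t<\infty$ with $1-\frac1t<\frac{2s}d$. Moreover
$\int G\,dx=1$.
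\end{lemma}

\begin{proof}
With $\eta$ as in Section \ref{sec2}, the symbol
$b(\xi):=(1+|\xi|^{2s})^{-1}-\eta(\xi)$ satisfies
\[
|\partial^\alpha b(\xi)|\le C_\alpha|\xi|^{-|\alpha|}
\min\{|\xi|^{2s},|\xi|^{-2s}\}\qquad\text{for }\xi\ne0 .
\]
Decompose $b$ smoothly into dyadic pieces supported where $|\xi|\sim2^j$,
$j\in\mathbb Z$. Integration by parts shows that the kernel of the $j$-th piece
is bounded by $C2^{-2s|j|}2^{jd}(1+2^j|x|)^{-d-1}$. Its $L^t$ norm is therefore
at most $C2^{-2s|j|}2^{jd(1-1/t)}$, which is summable in $j$. The kernel of the
multiplier $\eta$ is a Schwartz function. Finally, $\int G\,dx$ is the value of
$(1+|\xi|^{2s})^{-1}$ at $\xi=0$.
\end{proof}

\begin{theorem}\label{thA}
Problem \eqref{S} has a minimizer. Every minimizer has a multiple $Q$ that
satisfies \eqref{Q} and \eqref{Qprop}.
\end{theorem}

\begin{proof}
Let $f_n$ be a minimizing sequence with $\|f_n\|_{2p}=1$. By Lemma
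\ref{lem-van} we may assume that $f_n\to f\ne0$ weakly in $H^s$ and almost
everywhere. Put $\alpha:=\|f\|_{2p}^{2p}\in(0,1]$. The Brezis--Lieb lemma
\cite{BL} gives $\|f_n-f\|_{2p}^{2p}\to1-\alpha$, and so
\[
S\ge\langle f,(T+1)f\rangle+S(1-\alpha)^{\frac1p}
\ge S\big(\alpha^{\frac1p}+(1-\alpha)^{\frac1p}\big).
\]
Since $p>1$, this forces $\alpha=1$, and $f$ is a minimizer. The Euler--Lagrange
equation shows that a multiple $Q$ of any minimizer solves \eqref{Q}, that is,
\begin{equation}\label{int}
Q=G*(VQ).
\end{equation}

Choose $\delta>0$ with $\frac1r+\delta<\min\{1,\frac{2s}d\}$. Since $V\in L^r$,
the H\"older and Young inequalities and Lemma \ref{lem-G} show that
$g\mapsto G*(Vg)$ maps $L^a$ to $L^b$ whenever $a\ge p$ and
$0\le\frac1a-\frac1b\le\delta$. Starting from $Q\in L^{2p}$, we reach
$Q\in L^\infty$ in finitely many steps. Then $VQ\in L^r$ and $G\in L^p$, with
conjugate exponents in $(1,\infty)$, so $Q\in C_0(\R^d)$ by \eqref{int}.

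Next choose $R$ with $\|G\|_1\sup_{|x|>R}V(x)\le\frac12$. The operator
$\mathcal Kg:=G*(\mathbf 1_{\{|x|>R\}}Vg)$ has norm at most $\frac12$ on both
$L^1$ and $L^\infty$. By \eqref{int}, $Q=g_0+\mathcal KQ$ with
$g_0:=G*(\mathbf 1_{\{|x|\le R\}}VQ)\in L^1\cap L^\infty$. Hence
$Q=\sum_{n\ge0}\mathcal K^ng_0\in L^1$. Integrating \eqref{int} and using
$\int G\,dx=1$, we obtain $\int Q\,dx=\int VQ\,dx$.
\end{proof}

\end{document}
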